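\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Xcand}{X_{\mathtt{cand}}}
\newcommand{\Xmon}{X_{\mathtt{mon}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\alg}{\texttt{KernelContracts}}
\newcommand{\zooming}{\texttt{AgnosticZooming}}

\title{Contract Design for Arbitrary Worker Sequences:\\
The Minimax Regret of Repeated Principal-Agent Problems}
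\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A requester repeatedly posts a contract that ties payment to the outcome of a task, and each arriving worker responds with a hidden choice of effort. Ho, Slivkins and Vaughan bounded the regret in this problem for i.i.d.\ workers whose effort levels are ordered by stochastic dominance. Recently, Ai, Simchi-Levi and Zhong obtained regret $\tilde O(T^{(m+1)/(m+2)})$ for $m$ non-null outcomes without the ordering, still for i.i.d.\ workers.

We remove the i.i.d.\ assumption and the logarithmic factors. For any $k$-dimensional convex family of bounded contracts that contains the requester's value function, our algorithm has regret $O(k^2\,T^{(k+1)/(k+2)})$ against an arbitrary sequence of workers. The best exponent previously available for such sequences was $2k/(2k+1)$. We prove a matching lower bound inside the original model, with i.i.d.\ workers, stochastic dominance and monotone contracts. Thus, for every fixed $m$, the minimax regret is $\Theta(T^{(m+1)/(m+2)})$ with or without these assumptions. In the original model we also replace the width dimension $d$ in the bound of Ho et al.\ by $\min(d,m)$, and show that the resulting exponent is optimal.
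\end{abstract}

\section{Introduction}

A requester on a crowdsourcing platform sees the quality of submitted work, but not the effort behind it. He can influence effort through a \emph{contract}, which assigns a payment to each quality level. A good contract depends on the workers' costs and abilities, and these must be learned from the outcomes of earlier tasks. Ho, Slivkins and Vaughan \cite{HSV} (henceforth HSV) formalized this as the \emph{dynamic contract design} problem. Their algorithm, \zooming, has regret $\tilde O(T^{(d+1)/(d+2)})$, where $d$ is a property of the instance called the width dimension.

This guarantee has three limitations. It needs each worker's effort levels to be ordered by first-order stochastic dominance (FOSD). It needs the workers to be i.i.d., although the population on a platform changes over time. And $d$ can be infinite. For concreteness, let there be two quality levels, worth $\frac12$ and $1$. Every worker can either decline, or incur cost $\frac14$ and produce each level with probability $\frac12$. The optimal contracts form a line segment, across which the requester's utility jumps from $0$ to $\frac12$. No refinement of the contract space makes the utility nearly constant on the cells that meet this segment, and the bound of HSV relative to all monotone contracts is vacuous.

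Ai, Simchi-Levi and Zhong \cite{ASZ} showed how to handle such jumps for i.i.d.\ workers. They index a contract by the sum of its payment vector and the outcome distribution it induces. The utility is Lipschitz in this \emph{Minty coordinate}, and stochastic approximation finds the contract with a given coordinate. However, the coordinate is defined by the worker distribution, so this method needs the distribution to stay fixed.

We show that the same rate is attainable when the workers are arbitrary. Minimax duality reduces each round to a Bayesian problem, in which the Minty coordinates of the \emph{prior mean} are known. Our main tool is a smooth probability kernel on these coordinates. It upper-bounds the utility of any contract by a linear function of the workers' responses to nearby contracts, and it depends on the contract in a Lipschitz way. The Lipschitz property allows a chaining argument that loses no logarithmic factors.

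Our contributions are as follows. We prove a regret bound for arbitrary worker sequences and any convex family of contracts containing the value function (Theorem~\ref{thm:main}). We prove a matching lower bound under all the assumptions of HSV (Theorem~\ref{thm:lb}), which answers their question about lower bounds. Finally, we combine our algorithm with theirs to obtain the better of the two guarantees on each instance (Theorem~\ref{thm:hybrid}).

\xhdr{Related work}
The closest papers are \cite{HSV}, \cite{ASZ} and Zhu et al.\ \cite{Zhu}. We use the Minty coordinate from \cite{ASZ}, and the idea of moving a contract towards the value function from \cite{Zhu}. The reduction to a Bayesian problem is the exploration-by-optimization method of Lattimore and Gy\"orgy \cite{LG}. We compare bounds in Section~\ref{sec:compare} and discuss other sources in Section~\ref{sec:related}.

\section{Our setting: dynamic contract design with arbitrary workers}
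\label{sec:setting}

\xhdr{Static model}
There is a finite set of outcomes $\mO=\{0,1,\dots,m\}$ and a known value function $v\in[0,1]^{\mO}$. A contract is a vector $x\in[0,1]^{\mO}$ of payments. A \emph{worker} has a set of effort levels, each with a cost and a distribution over outcomes. Given a contract, she selects an effort level that maximizes expected payment minus cost. We assume that a maximizer exists. Her tie-breaking rule is arbitrary and is part of her description. The requester observes only the outcome $o$, and gains $v(o)-x(o)$.

\xhdr{Dynamic model}
The requester posts contracts from a compact convex set $X\subset[0,1]^{\mO}$ with $v\in X$. Let $k\ge1$ be the dimension of $X$. There are $T$ rounds, and $T$ is known. The worker in round $t$ is arbitrary. She may depend on everything that happened before round $t$, but not on the random draw of the contract $x_t$. Let $U_t(x)$ be the requester's expected gain from offering $x$ to this worker. The regret relative to a set $\Xcand\subset X$ of candidate contracts is
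\[
R(T|\Xcand)=\sup_{z\in\Xcand}\ \E\sum_{t=1}^T\big(U_t(z)-U_t(x_t)\big).
\]

\xhdr{The HSV model}
This is the following special case. Outcome $0$ is the \emph{null} outcome, with no value and no payment. It occurs exactly when the worker takes a null effort level of cost zero. Outcomes are indexed by increasing value. The set $X$ is $\Xmon$, the set of nondecreasing contracts with $x(0)=0$, so $k=m$. Workers are i.i.d., any two effort levels of a worker are ordered by FOSD, and a worker always resolves the same tie in the same way. The \emph{badness} of a contract is the best expected utility in $\Xcand$ minus its own.

HSV represent a contract by its increments $(x(o)-x(o-1))_{o\ge1}\in[0,1]^m$. A \emph{cell} is a closed dyadic subcube of $[0,1]^m$, and it is \emph{composite} if it contains at least two candidates. Its \emph{virtual width} is the increase in expected value plus the increase in expected payment from its lowest corner to its highest. Let $N(\eta)$ be the number of composite cells that have virtual width at least $\eta/60$ and contain a candidate of badness at most $\eta$. The main theorem of HSV, with an unspecified absolute constant in place of $60$, states that for constant $m$ and every $\delta>0$, \zooming\ satisfies
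\begin{equation}\label{eq:hsv}
R(T|\Xcand)\le\delta T+O(\log T)\sum_{\eta=2^{-j}\ge\delta}N(\eta)/\eta .
\end{equation}
An instance has \emph{width dimension at most $d$}, with constant $\alpha$, if $N(\eta)\le\alpha\eta^{-d}$ for all $\eta>0$. In the example from the introduction, with $\Xcand=\Xmon$, each cell whose interior meets the optimal segment has virtual width at least $\frac34$. So $N(\eta)=\infty$ for all $\eta\le1$.

\xhdr{Notation}
We write $|\cdot|$ for the Euclidean norm and $\Delta(G)$ for the set of distributions on a finite set $G$. Logarithms are natural. The letter $C$ denotes an absolute constant that may change from line to line, unless we say otherwise.

\section{Our algorithm: \alg}
\label{sec:alg}

Let $C_0$ be a sufficiently large absolute constant, and define $\eps$ and $\Lambda$ by
\begin{equation}\label{eq:params}
\Lambda=\eps^2T=(C_0k/\eps)^k .
\end{equation}
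Then $\eps\le C_0k\,T^{-1/(k+2)}$. If $\eps>\frac12$, every algorithm has regret at most $2T\le4\eps T$, so we assume $\eps\le\frac12$.

\subsection{Discretization of the contract space}

\xhdr{Coordinates}
By John's theorem we can identify the affine hull of $X$ with $\R^k$ so that $B\subset X\subset kB$, where $B$ is the unit ball. We use these coordinates throughout Sections~\ref{sec:alg} and~\ref{sec:proof}. The payment for outcome $o$ is an affine function $a_o+\ip{\xi_o}{x}$. It lies in $[-1,1]$ on $B$, so $|\xi_o|\le1$.

Fix a worker, and let $u(x)$ be her maximal expected utility under $x$. As a supremum of affine functions with slopes in $B$, it is convex and $1$-Lipschitz on $\R^k$. Let $P(\cdot|x)$ be the outcome distribution she produces under $x$, and put $g(x)=\sum_oP(o|x)\,\xi_o$. Since she best-responds, and since $v\in X$,
\[
g(x)\in\partial u(x),\qquad\text{and the requester's utility is}\quad U(x)=\ip{g(x)}{v-x}.
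\]
We use nothing else about workers.

\xhdr{The grid}
Let $G\subset X$ be an $\eps^4$-net of $X$ with $|G|\le(3k/\eps^4)^k$.

\begin{lemma}\label{lem:round}
Let $u$ be convex and $1$-Lipschitz, let $a,w\in X$, and let $x$ be a point of $G$ nearest to $a+\eps^2(w-a)$. Then $|x-a|\le3k\eps^2$, and
\[
\ip{s'-s}{w-a}\ge-2\eps^2\qquad\text{for all }s\in\partial u(a),\ s'\in\partial u(x).
\]
Consequently, for each $z\in X$ there is $\hat z\in G$ such that $U(\hat z)\ge U(z)-5k\eps^2$ for every worker.
\end{lemma}

\begin{proof}
Write $x-a=\eps^2(w-a)+r$ with $|r|\le\eps^4$. This gives the first bound. Subgradients are monotone, so $0\le\ip{s'-s}{x-a}\le\eps^2\ip{s'-s}{w-a}+2\eps^4$. For the last statement take $a=z$, $w=v$ and $\hat z=x$. Then $U(\hat z)\ge\ip{g(\hat z)}{v-z}-3k\eps^2\ge U(z)-5k\eps^2$.
\end{proof}

\xhdr{Response tables}
For an array $P=(P(\cdot|x))_{x\in G}$ of outcome distributions, put $g_P(x)=\sum_oP(o|x)\xi_o$ and $U_P(x)=\ip{g_P(x)}{v-x}$. Call $P$ a \emph{table} if there are numbers $(u(x))_{x\in G}$ with
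\[
u(x')\ge u(x)+\ip{g_P(x)}{x'-x}\qquad\text{for all }x,x'\in G .
\]
The set $\mM$ of tables is a polytope, and every worker defines a table. For any table, the maximum over $x$ of the right-hand sides is a convex $1$-Lipschitz function on $\R^k$ that has subgradient $g_P(x)$ at each $x\in G$.

\subsection{Description of the algorithm}

Let $\mP_j$ be the partition of $G$ by the half-open cubes of the lattice $2^{-j}\eps\,\mathbb Z^k$, for $j=0,\dots,J$. Here $J$ is large enough that $\mP_J$ consists of singletons. For $z\sim\nu\in\Delta(G)$, let $c_j$ be the part of $\mP_j$ containing $z$. Define
\[
H_0(\nu)=\sum_{c\in\mP_0}\sqrt{\nu(c)},\qquad H_j(\nu)=H(c_j\mid c_{j-1})\quad(j\ge1),
\]
where $H(\cdot|\cdot)$ is conditional Shannon entropy. Our \emph{potential} is
\[
\mH(\nu)=\sqrt T\,H_0(\nu)+\eps T\sum_{j=1}^J2^{-j/4}H_j(\nu).
\]
It is concave and continuous. We have $H_0\le\sqrt{|\mP_0|}$, $|\mP_0|\le(4k/\eps)^k\le\Lambda$, $H_j\le k\log2$ and $\sum_{j\ge1}2^{-j/4}<6$. Therefore
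\begin{equation}\label{eq:range}
0\le\mH\le6k\eps T .
\end{equation}

The algorithm keeps a score vector $S\in\R^G$. Let $\Phi(S)=\max_{\nu\in\Delta(G)}\{\ip{\nu}{S}+\mH(\nu)\}$. In each round it chooses a distribution $p\in\Delta(G)$ and an update $A_{x,o}\in\R^G$ for each possible observation $(x,o)$. The \emph{loss} of this choice against $z\in G$ and $P\in\mM$ is
\[
\ell_S(p,A;z,P)=U_P(z)-\E_{x\sim p}U_P(x)+\E_{x\sim p,\ o\sim P(\cdot|x)}\big[\Phi(S+A_{x,o})-\Phi(S)-A_{x,o}(z)\big].
\]

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
{\bf Algorithm 1:} \alg. Start with $S=0$. In each round:
\begin{enumerate}
\item Choose $(p,A)$ such that $\ell_S(p,A;z,P)\le22k\eps$ for all $z\in G$ and $P\in\mM$.
\item Post $x\sim p$ and observe the outcome $o$.
\item Replace $S$ by $S+A_{x,o}$.
\end{enumerate}
\end{minipage}}
\end{center}

The main work is to show that Step 1 is always feasible. It is a convex program in the variables $p(x)$ and $p(x)A_{x,o}$, whose number is polynomial in $T$ and $m$ for fixed $k$. We do not analyze the time needed to solve it.

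\section{Regret bounds and discussion}

\xhdr{The main result}
The following theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $X\subset[0,1]^{\mO}$ be a compact convex set of dimension $k\ge1$ that contains $v$. For every $T$ and every sequence of workers, \alg\ posts only contracts in $X$ and satisfies
\[
R(T|X)\le C\,k^2\,T^{(k+1)/(k+2)} .
\]
\end{theorem}

\begin{remark}
The bound does not depend on the number of outcomes or effort levels. For example, contracts consisting of a base payment plus a share of the value have $k\le2$, so the regret is $O(T^{3/4})$. For an arbitrary $\Xcand$ one can take $X$ to be the closed convex hull of $\Xcand\cup\{v\}$.
\end{remark}

\xhdr{A matching lower bound}
The rate cannot be improved, even under all the assumptions of HSV.

\begin{theorem}\label{thm:lb}
Let $m\ge1$ and $0<d\le m$. There are constants $c,\alpha>0$, depending only on $m$ and $d$, and a value function with the following property. For each $T$ there is a set $\Xcand\subset\Xmon$ such that every algorithm has
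\[
R(T|\Xcand)\ge c\,T^{(d+1)/(d+2)}
\]
on some instance of the HSV model whose width dimension is at most $d$, with constant $\alpha$. Each worker in this instance has just one non-null effort level. The algorithm may post any contracts with non-null payments in $[0,m]$.
\end{theorem}

Taking $k=d=m$ in the two theorems determines the minimax regret.

\begin{corollary}
Fix $m\ge1$. The minimax regret is $\Theta(T^{(m+1)/(m+2)})$ in the HSV model with $\Xcand=\Xmon$. It has the same order if the workers are arbitrary, if non-monotone contracts with $x(0)=0$ are allowed, or both.
\end{corollary}

\xhdr{Instance-dependent regret}
On benign instances \eqref{eq:hsv} is smaller than the minimax rate. One algorithm can achieve both bounds.

\begin{theorem}\label{thm:hybrid}
Consider the HSV model with constant $m$, any $\Xcand$, and $T\ge\max(2^m+1,18)$. There is an algorithm such that, for all $\delta\in(0,1)$,
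\[
R(T|\Xcand)\le O\bigg(\min\Big\{T^{(m+1)/(m+2)},\ \ \delta T+\log T\sum_{\eta=2^{-j}\in[\delta,2]}\frac{1+N(\eta)}{\eta}\Big\}\bigg).
\]
If the width dimension is at most $d$, the regret is $O\big((1+\alpha)\log T\cdot T^{(d'+1)/(d'+2)}\big)$ with $d'=\min(d,m)$. The algorithm does not need to know $d$ or $\alpha$.
\end{theorem}

By Theorem~\ref{thm:lb}, this exponent is optimal for every $d>0$.

\subsection{Comparison to prior work}
\label{sec:compare}

\xhdr{Adaptive discretization}
Theorem~\ref{thm:hybrid} is never weaker than \eqref{eq:hsv}, apart from constants and an additive $O(\sqrt{T\log T})$ caused by the term ``$1+$''. It improves the exponent whenever $d>m$, and gives $O(T^{3/4})$ in the example where \eqref{eq:hsv} is vacuous. Theorem~\ref{thm:main} needs neither FOSD, consistent tie-breaking, monotone contracts nor i.i.d.\ workers.

\xhdr{Fixed discretization}
Zhu et al.\ \cite{Zhu} approximate a $k$-dimensional family to accuracy $\eps$ by about $\eps^{-(2k-1)}$ contracts, which gives regret $\tilde O(T^{2k/(2k+1)})$. They state this for i.i.d.\ workers. Their discretization does not depend on the workers, so it can also be combined with an adversarial bandit algorithm. To our knowledge this was the best general bound for arbitrary sequences. Theorem~\ref{thm:main} improves its exponent for every $k\ge2$.

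\xhdr{Minty coordinates}
In our notation, Ai et al.\ \cite{ASZ} prove an upper bound of $\tilde O(T^{(m+1)/(m+2)})$ for i.i.d.\ workers with stationary responses, and a lower bound of $\Omega(T^{(m+1)/(m+2)})$. They also allow a payment for outcome $0$, and Remark~\ref{rem:shift} extends our bound to that model. So we remove their stationarity assumption and close their polylogarithmic gap. Their algorithm has the advantage of being much simpler to run. Their lower bound uses a single worker type with a product family of effort levels. For $m\ge2$ such a family is not totally ordered, so it lies outside the HSV model.

\section{A special case: workers who accept or decline}
\label{sec:lb}

We prove Theorem~\ref{thm:lb}. In this section contracts are vectors in $\R^m$ indexed by the non-null outcomes, and the constants $c,C>0$ may depend on $m$ and $d$.

The usual approach is to hide a small bump in a flat utility function. The difficulty is that a worker with one effort level changes her behavior along an entire hyperplane of contracts. We superpose oscillating perturbations along many hyperplanes, so that they reinforce each other at one contract and nearly cancel elsewhere.

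\xhdr{The flat instance}
Let $v(o)=\frac12+\frac{o}{2m}$ for $o\ge1$. A worker is a pair $(f,s)$, where $f$ is a distribution on $\{1,\dots,m\}$ and $s\in[\frac18,\frac12]$. Her non-null effort level has outcome distribution $f$ and cost $\ip fv-s\in[0,1]$. She works when indifferent. So she works if and only if $s\ge\ip f{v-x}$. FOSD and consistent tie-breaking hold trivially.

Let $f$ have a fixed smooth density with compact support in the relative interior of the simplex. (If $m=1$, then $f=1$.) In instance $0$, $s$ is independent of $f$ and $\Pr[s\ge t]=D(t)$, where
\[
D(t)=\begin{cases}1,&t\le1/8,\\ 1/(8t),&1/8\le t\le3/8,\\ \frac83(\frac12-t),&3/8\le t\le1/2,\\ 0,&t\ge1/2.\end{cases}
\]
We have $tD(t)\le\frac18$, with equality on $[\frac18,\frac38]$. So the expected utility $U^0(x)$ is at most $\frac18$ for all $x$.

\xhdr{The perturbed instances}
Put $\eps=c_0T^{-1/(d+2)}$ for a small constant $c_0\le\frac1{24}$, and let
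\[
\Xcand=\big\{v-\tfrac14\mathbf 1+\eps i:\ i\in\{0,\dots,L-1\}^m\big\},\qquad L=\big\lfloor\eps^{-d/m}/(24m)\big\rfloor .
\]
These contracts are monotone and bounded. Their number $n$ is at least $c\,\eps^{-d}$ when $c_0$ is small. Fix a smooth function $\chi$ supported in $[-1,1]$ whose derivative $\phi=\chi^{(m+1)}$ satisfies $\phi(0)>0$ and $|\phi|,|\phi'|\le1$. For $z\in\Xcand$, instance $z$ has the same law of $f$, and
\[
\Pr[s\ge t\mid f]=D(t)+\eps\,\phi\Big(\frac{t-\ip f{v-z}}{\eps}\Big).
\]
The perturbation is supported in $t\in[\frac16,\frac13]$. There $D'\le-\frac98$ and $\frac38\le D\le\frac34$, so this is a valid distribution.

Let $P^z(\cdot|x)$ and $U^z(x)$ be the outcome distribution and the expected utility in instance $z$. Put $\omega_z(x)=(1+|x-z|/\eps)^{-(m+1)}$. Since $\Xcand$ lies in a lattice of spacing $\eps$, we have $\sum_z\omega_z(x)\le C$ for all $x$.

\begin{claim}\label{cl:bump}
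For all $z\in\Xcand$ and $x\in[0,m]^m$:
\begin{enumerate}
\item[(a)] $U^z(z)\ge\frac18+c\eps$ and $U^z(x)\le\frac18+C\eps\,\omega_z(x)$.
\item[(b)] $\KL\big(P^0(\cdot|x)\,\|\,P^z(\cdot|x)\big)\le C\eps^2\omega_z(x)$.
\end{enumerate}
\end{claim}

\subsection{Proofs}

\begin{proof}[Proof of Claim~\ref{cl:bump}]
For $o\ge1$,
\[
P^z(o|x)-P^0(o|x)=\eps\,K_o\big((z-x)/\eps\big),\qquad\text{where }K_o(w)=\E\big[f(o)\,\phi(\ip fw)\big].
\]
We show that $|K_o(w)|\le C(1+|w|)^{-(m+1)}$. Write $w=a\mathbf 1+w'$ with $w'\perp\mathbf 1$, so that $\ip fw=a+\ip f{w'}$. If $|a|>1+|w'|$ then $K_o(w)=0$. Otherwise $1+|w|\le C(1+|w'|)$, and the bound is trivial when $|w'|\le1$. When $|w'|>1$, the direction $w'/|w'|$ is tangent to the simplex. The $(m+1)$-st derivative of $f\mapsto\chi(\ip fw)$ in this direction is $|w'|^{m+1}\phi(\ip fw)$. Integrating by parts $m+1$ times gives $|K_o(w)|\le C|w'|^{-(m+1)}$, as required. Hence
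\begin{equation}\label{eq:tv}
\|P^z(\cdot|x)-P^0(\cdot|x)\|_1\le C\eps\,\omega_z(x).
\end{equation}
This gives the upper bound in (a). For the lower bound, $\ip f{v-z}\in[\frac16,\frac13]$ for all $f$, so $U^z(z)=\frac18+\eps\phi(0)\,\E\ip f{v-z}\ge\frac18+\eps\phi(0)/6$.

For (b), the perturbation of $D$ is pointwise at most $4\eps\min(D,1-D)$. So $|P^z(o|x)-P^0(o|x)|\le4\eps P^0(o|x)\le5\eps P^z(o|x)$ for every outcome, including the null one. The KL divergence is at most $\sum_o(P^z-P^0)^2/P^z\le5\eps\|P^z-P^0\|_1$, and \eqref{eq:tv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix an algorithm and let $W_z=\sum_t\omega_z(x_t)\in[0,T]$. Some $z$ has $\E_0W_z\le CT/n$, where the subscript indicates the instance. By the chain rule and Claim~\ref{cl:bump}(b), the KL divergence between the histories in instances $0$ and $z$ is at most $C\eps^2T/n$. By Pinsker's inequality, $\E_zW_z\le CT/n+CT\sqrt{\eps^2T/n}$. By Claim~\ref{cl:bump}(a), the regret in instance $z$ is at least
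\[
c\eps T-C\eps\,\E_zW_z\ \ge\ \eps T\Big(c-C/n-C\sqrt{\eps^2T/n}\Big).
\]
Here $1/n\le Cc_0^d$ and $\eps^2T/n\le Cc_0^{d+2}$. For small $c_0$ the regret is therefore $\Omega(\eps T)=\Omega(T^{(d+1)/(d+2)})$.

It remains to bound the width dimension. The functions $t\mapsto\Pr[s\ge t\mid f]$ are $9$-Lipschitz, so a cell of side $r$ has virtual width at most $Cr$. A composite cell has $r\ge\eps$. In increment coordinates $\Xcand$ lies in a cube of side $2\eps^{1-d/m}\le2r^{1-d/m}$. So there are at most $Cr^{-d}$ composite cells of side $r$. Summing over dyadic $r\ge c\eta$ gives $N(\eta)\le C\eta^{-d}$.
\end{proof}

\section{Proof of the main regret bound (Theorem~\ref{thm:main})}
\label{sec:proof}

A \emph{prior} consists of a distribution $\nu\in\Delta(G)$ and a table $P^z\in\mM$ for each $z\in G$. Think of $z\sim\nu$ as the unknown benchmark contract, and of $P^z$ as the worker's response given $z$. Let $\bar P=\E P^z$, which is again a table. Write $g^z,U^z,\bar g,\bar U$ for the corresponding functions. Let $\nu^{x,o}$ be the posterior of $z$ after contract $x$ yields outcome $o$. The heart of the proof is that regret can be charged to a decrease in potential.

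\begin{lemma}\label{lem:bayes}
For every prior there is $p\in\Delta(G)$ such that
\[
\E_{z\sim\nu}U^z(z)-\E_{x\sim p}\bar U(x)\ \le\ 21k\eps+\mH(\nu)-\E_{x\sim p,\ o\sim\bar P(\cdot|x)}\,\mH(\nu^{x,o}).
\]
\end{lemma}

We fix a prior, construct the kernel, prove the lemma, and then deduce the theorem.

\subsection{Analysis of the kernel}

Let $\bar u$ be a convex $1$-Lipschitz function with $\bar g(x)\in\partial\bar u(x)$ for all $x\in G$. Put $W(x)=\bar u(x)+|x|^2/2$, which is $(k+1)$-Lipschitz on $X$. For $y\in\R^k$ let
\[
\psi(y)=\max_{x\in X}\{\ip yx-W(x)\},
\]
and let $\sx(y)$ be the maximizer. Since $W$ is $1$-strongly convex, $\psi$ is convex and differentiable, and $\nabla\psi=\sx$ is $1$-Lipschitz. The point $y$ is a Minty coordinate of $\sx(y)$ for the mean table.

Heuristically, the mean response to $\sx(y)$ is $y-\sx(y)$. This can fail at a kink of $\bar u$ or on the boundary of $X$, and $\sx(y)$ need not lie in $G$. A random grid contract is an adequate substitute.

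\begin{claim}\label{cl:kappa}
There are distributions $\kappa_y$ on $\{x\in G:|x-\sx(y)|\le3k\eps^2\}$, measurable in $y$, such that $\bar g[y]:=\E_{x\sim\kappa_y}\bar g(x)$ satisfies
\[
\ip{\bar g[y]}{\sx(y)-w}\le\ip{y-\sx(y)}{\sx(y)-w}+2\eps^2\qquad\text{for all }w\in X .
\]
\end{claim}

\begin{proof}
Let $a=\sx(y)$. By optimality, some $s\in\partial\bar u(a)$ has $\ip s{a-w}\le\ip{y-a}{a-w}$ for all $w\in X$. For each $w$, Lemma~\ref{lem:round} gives $x\in G$ within $3k\eps^2$ of $a$ with $\ip{\bar g(x)}{a-w}\le\ip s{a-w}+2\eps^2$. The desired inequality is affine in $w$ and in $\kappa_y$. So by the minimax theorem one distribution works for all $w$. The valid pairs $(y,\kappa_y)$ form a closed set, so a measurable selection exists.
\end{proof}

We use square brackets for the $\kappa_y$-average of any function on $G$. Next, for $w\in(1-\eps^2)X$ define
\[
\Psi_w(y)=\eps^{-2}\big(\psi(y)+W(w)-\ip yw\big),\qquad q_w(y)=e^{-\Psi_w(y)}\Big/\!\int e^{-\Psi_w}.
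\]
All integrals are over $y\in\R^k$.

\begin{claim}\label{cl:q}
For all $w,w'\in(1-\eps^2)X$ and $y\in\R^k$:
\begin{enumerate}
\item[(a)] $\Psi_w(y)\ge|y|-k-1$, \ $|\sx(y)-w|^2\le2\eps^2\Psi_w(y)$, \ and \ $q_w(y)\le\eps^{-k}e^{-\Psi_w(y)}$.
\item[(b)] $\int q_w\,\sx=w$, \ $\int q_w\Psi_w\le k$, \ and \ $\int q_w\ip{y-\sx(y)}{\sx(y)-w}\le k\eps^2$.
\item[(c)] $|q_w(y)-q_{w'}(y)|\le e^k\eps^{-k-1}|w-w'|$.
\end{enumerate}
\end{claim}

\begin{proof}
The function $\Psi=\Psi_w$ is convex and nonnegative, and it vanishes at any $y_w\in\partial W(w)$. Its gradient $\nabla\Psi(y)=\eps^{-2}(\sx(y)-w)$ is $\eps^{-2}$-Lipschitz. Hence
\begin{equation}\label{eq:smooth}
\Psi(a+t)\le\Psi(a)+\ip{\nabla\Psi(a)}t+|t|^2/(2\eps^2)\qquad\text{for all }a,t .
\end{equation}

(a) Since $B\subset X$, the point $w+\eps^2y/|y|$ lies in $X$. Using it in the definition of $\psi$ gives the first bound, and in particular $q_w$ is well defined. Taking $a=y$ and $t=-\eps^2\nabla\Psi(y)$ in \eqref{eq:smooth} gives $\eps^2|\nabla\Psi|^2\le2\Psi$, which is the second bound. Taking $a=y_w$ gives $\int e^{-\Psi}\ge(2\pi\eps^2)^{k/2}\ge\eps^k$, which is the third.

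(b) Integration by parts gives $\int q_w\nabla\Psi=0$ and $\int q_w\ip y{\nabla\Psi}=k$. The first identity says $\int q_w\sx=w$. Convexity gives $\Psi(y)\le\ip{\nabla\Psi(y)}{y-y_w}$, so $\int q_w\Psi\le k$. Finally, the last integral in (b) equals $k\eps^2-\int q_w|\sx-w|^2$.

(c) The density $q_w$ is proportional to $\exp(\eps^{-2}(\ip yw-\psi(y)))$. So $\nabla_wq_w(y)=\eps^{-2}(y-\bar y)\,q_w(y)$, where $\bar y$ is the mean of $q_w$. It suffices to show that
\begin{equation}\label{eq:lip}
|y-\bar y|\,q_w(y)\le e^k\eps^{-(k-1)} .
\end{equation}
By Jensen's inequality and (b), $\Psi(\bar y)\le k$. So each point $a$ of the segment $[\bar y,y]$ has $\Psi(a)\le k+\Psi(y)$, that is, $q_w(a)\ge e^{-k}q_w(y)$. Integrate $q_w$ over the hyperplane through $a$ orthogonal to the segment. By \eqref{eq:smooth} and the symmetry $t\mapsto-t$, the result is at least $\eps^{k-1}q_w(a)$. Integrating along the segment gives $1\ge|y-\bar y|\,\eps^{k-1}e^{-k}q_w(y)$, which is \eqref{eq:lip}.
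\end{proof}

For $z\in G$, move $z$ slightly towards $v$ and then into the interior of $X$:
\[
w_z=(1-\eps^2)\big(z+\eps(v-z)\big).
\]
Then
\begin{equation}\label{eq:wz}
|w_z-z-\eps(v-z)|\le k\eps^2,\qquad|w_z-z|\le3k\eps,\qquad|w_z-w_{z'}|\le|z-z'| .
\end{equation}
Write $q_z,\Psi_z$ for $q_{w_z},\Psi_{w_z}$, and define the vector-valued \emph{kernel}
\[
h_z(y)=q_z(y)\,(\sx(y)-z)/\eps .
\]

\begin{claim}\label{cl:h}
(a) $\int|h_z|^2/q_z\le22k^2$. \quad (b) If $|z-z'|\le\delta\eps$ with $\delta\le\sqrt k$, then for all $y$,
\[
|h_z(y)-h_{z'}(y)|^2\le C^k\eps^{-k}\sqrt\delta\;e^{-|y|/4}\,\big(q_z(y)+q_{z'}(y)\big).
\]
\end{claim}

\begin{proof}
By Claim~\ref{cl:q}(a) and \eqref{eq:wz}, $|\sx(y)-z|^2/\eps^2\le4\Psi_z(y)+18k^2$. Part (a) follows from Claim~\ref{cl:q}(b).

For (b), fix $y$ and assume by symmetry that $q_z\ge q_{z'}$ at $y$. From
\[
h_z-h_{z'}=(q_z-q_{z'})(\sx-z)/\eps+q_{z'}(z'-z)/\eps
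\]
we obtain
\[
|h_z-h_{z'}|^2\le2(q_z-q_{z'})^2(4\Psi_z+18k^2)+2\delta^2q_z^2 .
\]
By Claim~\ref{cl:q}(a,c),
\[
(q_z-q_{z'})^2\le q_z^{3/2}(q_z-q_{z'})^{1/2}\le e^{k/2}\eps^{-k}\sqrt\delta\,e^{-\Psi_z/2}q_z,\qquad\delta^2q_z^2\le k\sqrt\delta\,\eps^{-k}e^{-\Psi_z}q_z .
\]
Now use $(4\Psi_z+18k^2)e^{-\Psi_z/4}\le24k^2$ and $e^{-\Psi_z/4}\le e^{(k+1-|y|)/4}$.
\end{proof}

\subsection{Analysis of a single round (Lemma~\ref{lem:bayes})}

Let $\bar q=\E_{z\sim\nu}\,q_z$. Let $p$ be the law of $x$ when $y\sim\bar q$ and $x\sim\kappa_y$. We first bound the regret by the correlation between the response and the kernel,
\[
\Gamma=\int\E_{z\sim\nu}\ip{g^z[y]-\bar g[y]}{h_z(y)} .
\]

\begin{claim}\label{cl:bias}
$\E_{z\sim\nu}U^z(z)-\E_{x\sim p}\bar U(x)\le19k\eps+\Gamma$.
\end{claim}

\begin{proof}
Fix $z$. Monotonicity of subgradients gives $\ip{g^z(x)-g^z(z)}{x-z}\ge0$ for $x\in G$. Averaging over $x\sim\kappa_y$ yields
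\[
\ip{g^z[y]}{\sx(y)-z}\ge\ip{g^z(z)}{\sx(y)-z}-6k\eps^2 .
\]
Integrate against $q_z/\eps$, using $\int q_z\sx=w_z$ and \eqref{eq:wz}. This gives
\begin{equation}\label{eq:optimism}
U^z(z)\le\int\ip{g^z[y]}{h_z(y)}+7k\eps .
\end{equation}

Next we evaluate the same integral for the mean table. By \eqref{eq:wz},
\[
\int\ip{\bar g[y]}{h_z(y)}\le\frac1\eps\int q_z\ip{\bar g[y]}{\sx(y)-w_z}+\int q_z\ip{\bar g[y]}{v-z}+k\eps .
\]
By Claims~\ref{cl:kappa} and~\ref{cl:q}(b), the first term on the right is at most $(k+2)\eps\le3k\eps$. For the second term, note that $\ip{\bar g(x)}{v-z}\le\bar U(x)+|x-z|$. When $y\sim q_z$ and $x\sim\kappa_y$, Claim~\ref{cl:q}(a,b) and \eqref{eq:wz} give
\begin{equation}\label{eq:dist}
\E|x-z|\le3k\eps^2+\sqrt{2k}\,\eps+3k\eps\le8k\eps .
\end{equation}
Hence $\int\ip{\bar g[y]}{h_z(y)}\le\int q_z\bar U[y]+12k\eps$. Combine this with \eqref{eq:optimism} and average over $z\sim\nu$.
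\end{proof}

We now bound $\Gamma$ one scale at a time. Let $P_j$, $g_j$ and $h_j$ be the conditional expectations of $P^z$, $g^z$ and $h_z$ given $c_j$. The partitions are nested and $c_J$ determines $z$. By orthogonality of martingale differences, $\Gamma=\sum_{j=0}^J\Gamma_j$, where
\[
\Gamma_0=\int\E\ip{g_0[y]-\bar g[y]}{h_0(y)},\qquad\Gamma_j=\int\E\ip{g_j[y]-g_{j-1}[y]}{h_j(y)-h_{j-1}(y)}\quad(j\ge1).
\]
Let $I_j=H_j(\nu)-\E H_j(\nu^{x,o})$, with $x\sim p$ and $o\sim\bar P(\cdot|x)$. Since $|\xi_o|\le1$, any two tables satisfy $|g_P(x)-g_{P'}(x)|\le\|P(\cdot|x)-P'(\cdot|x)\|_1$.

\begin{claim}\label{cl:coarse}
$\Gamma_0\le(I_0\sqrt\Lambda)^{1/2}$.
\end{claim}

\begin{proof}
For $c\in\mP_0$ with $\nu(c)>0$, let $P^c,g^c,h^c,q^c$ denote conditional expectations given $z\in c$. By Bayes' rule, for each $x$,
\[
\sqrt{\nu(c)}-\E_o\sqrt{\nu^{x,o}(c)}=\sqrt{\nu(c)}\Big(1-\sum_o\sqrt{P^c(o|x)\bar P(o|x)}\Big)\ge\tfrac18\sqrt{\nu(c)}\,|g^c(x)-\bar g(x)|^2 .
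\]
The last step is the standard comparison of Hellinger and $\ell_1$ distances. Averaging over $x\sim p$ and using Jensen's inequality for $\kappa_y$,
\[
\sum_c\nu(c)^{1/2}\int\bar q\,\big|g^c[y]-\bar g[y]\big|^2\le8I_0 .
\]
We have $\bar q\ge\nu(c)q^c$, and $|h^c|^2/q^c\le\E\big[|h_z|^2/q_z\mid z\in c\big]$ by Cauchy--Schwarz. So Claim~\ref{cl:h}(a) gives
\[
\sum_c\nu(c)^{3/2}\int|h^c|^2/\bar q\le22k^2\sum_c\nu(c)^{1/2}\le22k^2(4k/\eps)^{k/2}\le\sqrt\Lambda/8
\]
for large enough $C_0$. The claim follows from the last two displays by Cauchy--Schwarz.
\end{proof}

\begin{claim}\label{cl:fine}
$\Gamma_j\le2^{-j/4}(I_j\Lambda)^{1/2}$ for $j\ge1$.
\end{claim}

\begin{proof}
For fixed $x$, the expected decrease of $H_j$ is the mutual information between $c_j$ and $o$ given $c_{j-1}$. This equals $\E\,\KL\big(P_j(\cdot|x)\,\|\,P_{j-1}(\cdot|x)\big)$. By Pinsker's and Jensen's inequalities,
\[
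\int\bar q\;\E\big|g_j[y]-g_{j-1}[y]\big|^2\le2I_j .
\]
Let $z'$ be a conditionally independent copy of $z$ given $c_{j-1}$. Then $|z-z'|\le\sqrt k\,2^{1-j}\eps$, and
\[
\E|h_j-h_{j-1}|^2\le\E|h_z-h_{j-1}|^2\le\E|h_z-h_{z'}|^2 .
\]
Apply Claim~\ref{cl:h}(b) and note that $\E(q_z+q_{z'})=2\bar q$. We get
\[
\int\frac{\E|h_j-h_{j-1}|^2}{\bar q}\le C^k\eps^{-k}2^{-j/2}\int e^{-|y|/4}\le(Ck/\eps)^k\,2^{-j/2}\le\tfrac12\Lambda\,2^{-j/2}
\]
for large enough $C_0$. Cauchy--Schwarz completes the proof.
\end{proof}

Recall that $\Lambda=\eps^2T$. By the AM--GM inequality, the last two claims give
\[
\Gamma_0\le\sqrt T\,I_0+\eps/4,\qquad\Gamma_j\le2^{-j/4}\big(\eps T\,I_j+\eps/4\big).
\]
Summing over $j$ yields $\Gamma\le\mH(\nu)-\E\mH(\nu^{x,o})+2\eps$. Together with Claim~\ref{cl:bias}, this proves Lemma~\ref{lem:bayes}.\qed

\subsection{Analysis of an execution}

\begin{lemma}
Step 1 of \alg\ is feasible for every $S\in\R^G$.
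\end{lemma}

\begin{proof}
Fix a prior and take $p$ from Lemma~\ref{lem:bayes}. Since $\mH$ is concave and continuous, Fenchel duality gives, for every $\mu\in\Delta(G)$,
\[
\inf_{A\in\R^G}\{\Phi(S+A)-\ip\mu A\}=\ip\mu S+\mH(\mu).
\]
Apply this to $\mu=\nu^{x,o}$ for each $(x,o)$ of positive probability, and use $\E\nu^{x,o}=\nu$. Then
\[
\inf_A\ \E_{z\sim\nu}\,\ell_S(p,A;z,P^z)=\E U^z(z)-\E\bar U(x)+\ip\nu S+\E\mH(\nu^{x,o})-\Phi(S).
\]
Since $\Phi(S)\ge\ip\nu S+\mH(\nu)$, Lemma~\ref{lem:bayes} bounds this by $21k\eps$.

It remains to exchange the order of play. Call a contract $x$ together with updates $(A_o)_{o\in\mO}$ a \emph{plan}, and let the algorithm choose a finite mixture of plans. These mixtures form a convex set. Represent a prior by the array $(\nu(z)P^z)_{z\in G}$. These arrays form a compact convex set in finite dimension. The averaged loss is affine in the mixture, and affine and continuous in the array. By the minimax theorem with one compact side \cite{Sion}, some mixture has loss at most $22k\eps$ against every prior, and hence against every pair $(z,P)$. Finally, merge the plans that share a contract by averaging their updates. This does not increase the loss, because $\Phi$ is convex.
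\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_t$ be the score vector at the start of round $t$, and fix $z\in G$. Condition on the past and on the worker of round $t$. She defines a table, so Step 1 guarantees
\[
\E\big[U_t(z)-U_t(x_t)+\Phi(S_{t+1})-\Phi(S_t)-S_{t+1}(z)+S_t(z)\big]\le22k\eps .
\]
Sum over $t$. By \eqref{eq:range}, $\Phi(S_{T+1})\ge S_{T+1}(z)$ and $\Phi(0)\le6k\eps T$. So $R(T|G)\le28k\eps T$. By Lemma~\ref{lem:round},
\[
R(T|X)\le33k\eps T\le33C_0k^2\,T^{(k+1)/(k+2)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:shift}
The model of \cite{ASZ} allows all contracts in $[0,1]^{\mO}$, a set of dimension $m+1$. Their normalization lets us take $k=m$. Run the algorithm on the convex set of differences $X'=\{x-x(0)\mathbf 1\}\subset[-1,1]^{\mO}$, which contains $v'=v-v(0)\mathbf 1$. Implement $x'\in X'$ by posting $x'+b(x')\mathbf 1$, where $b(x')=-\min_ox'(o)$.

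A worker's set of best responses depends only on $x'$. So any contract with difference vector $x'$ has utility at most $v(0)-b(x')+\ip s{v'-x'}$ for some $s\in\partial u(x')$, with equality for the posted one. In our coordinates $b$ is $1$-Lipschitz. Subtract $b$ from $U_P$. This costs an extra $3k\eps^2$ in Lemma~\ref{lem:round} and, by \eqref{eq:dist}, an extra $8k\eps$ in Claim~\ref{cl:bias}. With threshold $30k\eps$ in Step 1, the rest of the proof is unchanged, and the regret is $O(m^2T^{(m+1)/(m+2)})$.
\end{remark}

\section{Application to adaptive discretization}

We prove Theorem~\ref{thm:hybrid}. In each round \zooming\ selects a cell that contains a candidate, and posts a contract from that cell. It may then split the cell, if composite, into at most $2^m$ children, and a split cell is never selected again. Let $r(n)=\sqrt{c_{\mathtt{rad}}\log T/n}$ be its confidence radius, with constant $c_{\mathtt{rad}}\ge16$. We use two facts from \cite[Section 6 of the arXiv version]{HSV}. With probability at least $1-1/T$, both hold throughout the execution.
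\begin{enumerate}
\item[(F1)] If a cell is selected after $n\ge1$ earlier selections, then the posted contract and all candidates in the cell have badness at most $20\,r(n)$.
\item[(F2)] If a cell is split after $n$ selections, then its virtual width is at least $r(n)$.
\end{enumerate}

\xhdr{The algorithm}
For a cell $Q$ selected $n_Q\ge1$ times so far, put $r_Q=r(n_Q)$ and $\sigma_Q=n_Qr_Q=c_{\mathtt{rad}}\log T/r_Q$. Run \zooming\ while tracking $\Sigma=\sum_Q\sigma_Q$. Once $\Sigma$ exceeds $B_T=T^{(m+1)/(m+2)}$, run \alg\ on $\Xmon$ for the remaining rounds.

\begin{proof}[Proof of Theorem~\ref{thm:hybrid}]
The event that (F1) or (F2) fails before the switch contributes $O(1)$ to the regret, so assume that both hold. Consider the quantities above at the end of the first stage. By (F1), the regret from cell $Q$ is $O(\sum_{n\le n_Q}r(n))=O(\sigma_Q)$; its first selection costs at most $m+1$. If the switch occurs, then by Theorem~\ref{thm:main} the conditional expected regret afterwards is $O(B_T)=O(\Sigma)$. So it suffices to bound $\Sigma$. One round increases $\Sigma$ by at most $r(1)$, so $\Sigma=O(B_T)$. This is the first bound.

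For the second bound, note that every candidate in a selected cell $Q$ has badness at most $30r_Q$. This follows from (F1) if $n_Q\ge2$, and otherwise from the fact that candidates have badness at most $2$. The root cell contributes $O(\sqrt{T\log T})=O(\delta T+\delta^{-1}\log T)$ to $\Sigma$, which is covered by the term ``$1+$''. Consider any other selected cell $Q$, let $Q'$ be its parent, and put $\rho=\min(r_Q,r_{Q'})$. There are two cases.
\begin{enumerate}
\item[(i)] $\rho<\delta$. Then $\sigma_Q\le\max(\sigma_Q,\sigma_{Q'})\le\delta(n_Q+n_{Q'})$. Such cells contribute at most $(2^m+1)\delta T$ in total.
\item[(ii)] $\rho\ge\delta$. Let $\eta\in[\delta,2]$ be the least power of two that is at least $\min(2,30\rho)$, so that $\eta\le60\rho$. The cell $Q'$ contains a candidate of badness at most $\eta$, and by (F2) its virtual width is at least $\rho\ge\eta/60$. So $Q'$ is counted in $N(\eta)$. Also $\sigma_Q\le c_{\mathtt{rad}}\log T/\rho=O(\log T/\eta)$. For each $\eta$, such cells contribute $O(2^mN(\eta)\log T/\eta)$.
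\end{enumerate}
Adding these contributions gives the second bound. The statement about width dimension follows by taking $\delta=T^{-1/(d+2)}$.
\end{proof}

\section{Related work}
\label{sec:related}

\xhdr{Learning contracts}
The exponent need not grow with $m$ when there is more structure. This is known for a constant number of effort levels \cite{BCMG}, and for a single agent satisfying FOSD and a concavity condition \cite{CCDH}. Poiani et al.\ \cite{PBC} obtain regret $\Theta(T^{2/3})$ for adversarial one-dimensional types with two effort levels and known outcome distributions. D\"utting et al.\ \cite{DFT} ask whether conditions such as the monotone likelihood ratio property can circumvent the exponential lower bound. The workers in Theorem~\ref{thm:lb} satisfy that property trivially, so the answer is negative for heterogeneous populations. Our flat instance is the equal-revenue construction familiar from Kleinberg and Leighton \cite{KL}.

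\xhdr{Information-theoretic regret bounds}
Charging regret to information is due to Russo and Van Roy \cite{RVR}. It was carried to adversarial problems by minimax duality in \cite{BDKP,LS}, and turned into a round-by-round algorithm in \cite{LG}; see also \cite{FRSS}. Br\"ustle et al.\ \cite{BDFL} recently applied related ideas to bilateral trade. The square-root potential comes from \cite{AB,LS}, and Gouverneur et al.\ \cite{GROS} chain information bounds across scales for linear bandits.

\xhdr{Kernels and convexity}
Kernel estimators appear in bandit convex optimization \cite{BLE}. In our problem the objective is neither concave nor continuous, and the convex function is the worker's utility. The parametrization $y\mapsto\sx(y)$ goes back to Minty \cite{Minty} and was brought to contract design in \cite{ASZ}. The identity $\int q_w\sx=w$ is the conjugate-prior identity of Diaconis and Ylvisaker \cite{DY}. The bound $\Psi(\bar y)\le k$ is an inequality of Fradelizi \cite{Fra}.

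\section{Conclusions}

For each fixed number of outcomes, we have determined the minimax regret of dynamic contract design up to a constant factor. In the worst case, the requester gains nothing from i.i.d.\ arrivals, stochastic dominance or monotone contracts. Several questions remain.

\medskip\noindent
1. Our algorithm solves a large convex program in every round. A simple algorithm with the same guarantee would be valuable.

\medskip\noindent
2. The constant in our lower bound depends on $m$, and we do not know whether the factor $k^2$ in the upper bound can be removed.

\medskip\noindent
3. Our instance-dependent bound still uses the assumptions of HSV. An analogue for arbitrary worker sequences is open.

\medskip\noindent
4. Our lower bound needs heterogeneous workers. It does not settle the minimax regret for a single worker type satisfying FOSD.

\end{document}
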